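\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\TMCP}{\mathrm{TMCP}}
\newcommand{\TCD}{\mathrm{TCD}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title[Cosmic censorship and the TCD condition]{Strong cosmic censorship under the timelike curvature-dimension condition}
\author{Claude}
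\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no timelike geodesic of an extension with the timelike measure-contraction property can cross a weak null singularity. The result needs neither symmetry nor field equations. The extension may branch and need not be a manifold. We deduce strong cosmic censorship, in the class of spaces with synthetic timelike lower Ricci bounds, for the spherically symmetric Einstein--Maxwell--scalar field system with large two-ended data. Generic solutions admit no future extension in this class, although their metrics extend continuously. We also treat the Schwarzschild and Kasner singularities and an open set of big bang solutions without symmetry.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Synthetic timelike Ricci bounds}
The strong energy condition can be expressed through optimal transport \cite{McCann,MS}. On this basis, Cavalletti and Mondino \cite{CM} defined the timelike curvature-dimension condition $\TCD^e_p(K,N)$, its weak version, and the still weaker timelike measure-contraction property $\TMCP^e_p(K,N)$ on Lorentzian pre-length spaces \cite{KS}. Braun \cite{Braun} showed how these conditions spread mass along geodesics, also when geodesics branch. They hold for Lipschitz spacetimes with distributional Ricci bounds \cite{BS} and for uniform limits of smooth spacetimes with Ricci bounds \cite{MRS}, under suitable causality assumptions. Among the purposes of this theory, \cite{Braun} names the cosmic censorship conjectures. We take up the strong one.

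\subsection*{Strong cosmic censorship}
The conjecture asserts that the maximal globally hyperbolic development of generic data cannot be extended. Whether it is true depends on which extensions are allowed. The Schwarzschild spacetime has no continuous extension \cite{Sb1}. Inside charged or rotating black holes, however, the metric extends continuously across a Cauchy horizon even after perturbation \cite{Da1,DR,DL}. This horizon is expected to be a \emph{weak null singularity} \cite{Luk}, and Christodoulou \cite{Ch} proposed to exclude extensions with square integrable Christoffel symbols.

For the spherically symmetric Einstein--Maxwell--scalar field system, Luk and Oh \cite{LO1,LO2} proved generic $C^2$-inextendibility. Sbierski obtained Lipschitz inextendibility near Reissner--Nordstr\"om \cite{Sb2} and, from curvature blow-up, for weak null singularities without symmetry \cite{Sb3}. The synthetic inextendibility results known to us rest on timelike completeness or concern sectional curvature \cite{GKS,BHS}.

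Any synthetic solution of the vacuum equations should at least have timelike Ricci curvature bounded from below. This suggests a formulation of the conjecture that involves no coordinates and no regularity class: generic developments have no extension with such a bound.

\subsection*{Objective}
Throughout, $(M,g)$ is a smooth globally hyperbolic spacetime of dimension at least three and signature $(-,+,\dots,+)$, with time separation $\tau_g$ and volume measure $\vol$.

\begin{definition}\label{D:ext}
A \emph{future $\TMCP$ extension} of $(M,g)$ consists of a space $(X,\mathsf d,\meas,\ll,\le,\tau)$ as in Assumption \ref{A} which satisfies $\TMCP^e_p(K,N)$ for some $p\in(0,1)$, $K\in\R$, and $N\in(0,\infty)$, an open set $U\subset M$, and a homeomorphism $\iota$ of $U$ onto an open subset of $X$, with the following properties.
\begin{enumerate}[label=\textnormal{\alph*.}]
\item The map $\iota$ pushes $\vol|_U$ to $\meas|_{\iota(U)}$. Every point of $U$ has a neighborhood on which $\tau(\iota x,\iota y)=\tau_g(x,y)$.
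\item If $x_k\in U$ converge to $x\in M$ and $\iota x_k$ converge in $X$, then $x\in U$.
\item There is a future-directed timelike curve $\sigma\colon[0,1)\to U$, future inextendible in $M$, such that $\iota\circ\sigma$ converges to a point $z\in X$ with $I^+(z)\ne\emptyset$.
\end{enumerate}
\end{definition}

One should think of $M$ as lying in a larger Hausdorff space, of $X$ as a small globally hyperbolic neighborhood of a boundary point $z$, and of $U$ as $M\cap X$. Nothing is required away from $z$, so the larger space may even contain closed timelike curves. The analytic extensions of Reissner--Nordstr\"om and Kerr give examples.

We say that a timelike geodesic of $X$ \emph{escapes} if it starts in $\iota(U)$ and leaves $\iota(U)$ before its final point. Its initial piece is then an incomplete, future inextendible geodesic of $M$. Every extension has escaping geodesics, by Lemma \ref{L:escape}. The task is to find out where they can leave $M$.

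\begin{definition}\label{D:wns}
Let $Q$ be the product of a bounded open interval and an open ball. Suppose an open subset of $M$ has coordinates $(u,\theta,v)\in Q\times(v_0,0)$, with $u$ and $v$ increasing to the future, in which
\begin{equation}\label{E:metric}
g=-\Omega^2\,\mathrm du\,\mathrm dv+h_{AB}\,(\mathrm d\theta^A-b^A\mathrm dv)(\mathrm d\theta^B-b^B\mathrm dv).
\end{equation}
Set $a:=\sqrt{\det h}$. We call $\HH:=Q\times\{0\}$ a \emph{weak null singularity} if the following hold.
\begin{enumerate}[label=\textnormal{\alph*.}]
\item $\Omega$, $h$, and $b$ extend continuously to $\overline Q\times[v_0,0]$, with $\Omega>0$ and $h$ positive definite.
\item $\partial_\theta\Omega$, $\partial_\theta h$, $\partial_\theta b$, and $\partial_ub$ are bounded, and $|\partial_u\Omega|+|\partial_uh|\le k(u)$ for an integrable function $k$.
\item $\partial_ua$ is bounded, $\partial_va$ is bounded from above, and $\partial_va(\cdot,v_j)\to-\infty$ in measure on $Q$ for some sequence $v_j\uparrow0$.
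\end{enumerate}
\end{definition}

Conditions a.\ and b.\ are modeled on the estimates of \cite{Luk,DL}. Condition c.\ concerns the two null expansions. No rate of divergence is required. In vacuum, the divergence holds as soon as the outgoing shear fails to be square integrable along almost every generator; see Corollary \ref{C:shear}.

\begin{theorem}\label{T:wns}
Let $\HH$ be a weak null singularity of $(M,g)$. In any future $\TMCP$ extension, no escaping geodesic leaves $M$ at a point of $\HH$.
\end{theorem}

Combining this with an analysis of the other boundary components gives a global result.

\begin{theorem}\label{T:scc}
Consider smooth, future admissible, two-ended asymptotically flat, spherically symmetric data for the Einstein--Maxwell--real scalar field system with nonzero charge. If the data belong to the generic set of Luk and Oh \cite{LO1}, then their maximal globally hyperbolic future development has no future $\TMCP$ extension.
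\end{theorem}

The generic set is open in a weighted $C^1$-topology and dense in a weighted $C^\infty$-topology \cite{LO1,LO2}. The data need not be small, and the extension need not be symmetric. Since $\TCD^e_p(K,N)$ and its weak version imply $\TMCP^e_p(K,N)$ \cite{CM}, both theorems apply to these conditions too. In particular, none of the continuous extensions of these solutions has a synthetic timelike lower Ricci bound near its boundary, whatever $K$ and $N$ are.

We also prove the following variations.
\begin{itemize}
\item If $M$ has timelike Ricci curvature bounded from below and is extendible, then the once integrated tidal curvature is square integrable along some incomplete geodesic (Theorem \ref{T:focus}). This is a coordinate-free counterpart of Christodoulou's condition.
\item The Schwarzschild and Kasner singularities and the stable big bang singularities of \cite{FRS} admit no $\TMCP$ extension (Corollary \ref{C:spacelike}).
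\end{itemize}

\begin{remark}
We do not settle the conjecture for perturbations of Kerr, for which we do not verify Definition \ref{D:wns}. Nor do we prove Christodoulou's formulation. Our results and those of \cite{Sb2,Sb3} do not imply each other: we assume a curvature bound on the extension but no differentiable structure, while these works assume a Lipschitz metric but no curvature bound.
\end{remark}

\subsection*{Proof strategy}
We study the extension through a single function on $M$, namely $f=-\tau(\iota\,\cdot,q)$ for a point $q$ beyond the boundary. It solves the eikonal equation. The spread of mass estimate of \cite[\S4.3]{Braun} bounds $\Box f$ from above \emph{uniformly up to the boundary of $M$}. This is a form of the d'Alembert comparison theorem of Beran et al.\ \cite{octet}, and it is our main use of the curvature of $X$.

At a weak null singularity, volume does not collapse, and there are no uniform gradient bounds for $f$. We therefore test the comparison inequality with a function of $\psi-f$, where $\psi$ is an explicit barrier. The resulting flux through $\{v=\mathrm{const}\}$ cannot decay quickly. On the other hand, the flux density through a null hypersurface is the area density times a tangential derivative of $f$. An integration by parts then shows that the flux must follow the area, which decreases at an unbounded rate.

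The other singularities are excluded by Jacobi fields. The idea that focusing should obstruct extensions goes back to Tipler \cite{Tipler}; see also Clarke and Kr\'olak \cite{CK}.

\subsection*{Organization}
Section \ref{S:2} collects the properties of $f$. Theorem \ref{T:wns} is proved in Section \ref{S:3} and Theorem \ref{T:scc} in Section \ref{S:4}. Section \ref{S:5} contains the variations.

\section{Time separation functions of an extension}\label{S:2}

\subsection{Measure contraction}
We use the terminology of \cite{KS,CM,Braun}.

\begin{assumption}\label{A}
$(X,\mathsf d,\meas,\ll,\le,\tau)$ is a causally closed, $\mathcal K$-globally hyperbolic, regular measured Lorentzian geodesic space, and $\tau$ is finite and continuous.
\end{assumption}

Only the following consequences matter. The relation $\ll$ equals $\{\tau>0\}$ and is open. The relation $\le$ is closed, and $\tau$ obeys the reverse triangle inequality. Causal diamonds $J(x,y)$ are compact. Any $x\ll y$ are joined by a \emph{timelike geodesic}, that is, a continuous curve $c\colon[0,\tau(x,y)]\to X$ with $\tau(c(s),c(t))=t-s$ for $s\le t$.

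Let $\mathcal U_N:=\exp(-\mathrm{Ent}_\meas/N)$. The property $\TMCP^e_p(K,N)$ concerns compactly supported probability measures $\mu_0$ of finite entropy with support in $I^-(q)$. It asks for a measure on timelike geodesics to $q$, rescaled to $[0,1]$, whose marginals $\mu_t$ start at $\mu_0$ and satisfy
\[
\mathcal U_N(\mu_t)\ge\sigma^{(1-t)}_{K,N}\big(\|\tau(\cdot,q)\|_{L^2(\mu_0)}\big)\,\mathcal U_N(\mu_0),\qquad t\in[0,1).
\]
The distortion coefficients obey $\sigma^{(1-t)}_{K,N}(\vartheta)\ge(1-t)\,e^{-t\vartheta\sqrt{K^-/N}}$. The next lemma is contained in \cite[\S4.3]{Braun}. All later arguments use the curvature bound only through it.

\begin{lemma}\label{L:MC}
Let $A\subset I^-(q)$ be compact with $\tau(\cdot,q)\le D$ on $A$, and let $t\in(0,1)$. Suppose a Borel set $E$ contains the $t$-intermediate points of all timelike geodesics from $A$ to $q$. Then
\[
\meas[E]\ge(1-t)^N\,e^{-tD\sqrt{K^-N}}\,\meas[A].
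\]
\end{lemma}

\begin{proof}
We may assume $\meas[A]>0$. Let $\mu_0$ be the normalized restriction of $\meas$ to $A$. Then $\mathcal U_N(\mu_0)=\meas[A]^{1/N}$, and $\mathcal U_N(\mu_t)\le\meas[E]^{1/N}$ by Jensen's inequality.
\end{proof}

\subsection{Rays}
Fix a future $\TMCP$ extension. For $q\in X$, set
\[
W:=\iota^{-1}(I^-(q)),\qquad f:=-\tau(\iota\,\cdot,q)\colon W\to(-\infty,0).
\]
The set $W$ is open and $f$ is continuous. By Definition \ref{D:ext}.a and the closedness of $\le$, the map $\iota$ is monotone for $\le$ along causal curves in $U$. Subdivide such a curve and use the reverse triangle inequality. This shows that a future-directed causal curve in $U$ from $x$ to $y\in W$ lies in $W$, and that
\begin{equation}\label{E:steep}
f(y)-f(x)\ge\text{its $g$-length}.
\end{equation}

Let $x\in W$, and let $c$ be a timelike geodesic from $\iota x$ to $q$. Let $T\in(0,|f(x)|]$ be maximal with $c([0,T))\subset\iota(U)$. The curve $\gamma:=\iota^{-1}\circ c|_{[0,T)}$ is called a \emph{ray} from $x$. It locally realizes $\tau_g$, so it is a unit speed timelike $g$-geodesic. It lies in $W$, and $f(\gamma(s))=f(x)+s$.

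The ray \emph{escapes} if $T<|f(x)|$. In that case $f$ has a negative limit along $\gamma$, and $\gamma$ is future inextendible in $M$ by Definition \ref{D:ext}.b.

That some maximizer must leave $M$ is a familiar step in inextendibility proofs \cite{GLS,GKS}. We need an open set of them.

\begin{lemma}\label{L:escape}
There are $q\in X$ and a nonempty open set $O\subset W$ such that every ray from $O$ escapes.
\end{lemma}

\begin{proof}
Let $\sigma$ and $z$ be as in Definition \ref{D:ext}.c. Since $\iota\sigma(s)\le z$, the curve $\sigma$ lies in $W$ whenever $q\in I^+(z)$.

Suppose first that $I^+(z)$ does not meet $\iota(U)$. Take any $q\in I^+(z)$ and $O:=W$. Every geodesic to $q$ enters the open set $I^+(z)$ before its final point, so it escapes.

Otherwise, take $q=\iota y\in I^+(z)$ and $O:=W\setminus J^-_M(y)$. This set is open. It is nonempty because, by global hyperbolicity, the inextendible curve $\sigma$ leaves $J_M^-(y)$. A ray which does not escape converges to $y$, so it cannot start in $O$.
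\end{proof}

\subsection{The d'Alembert inequality}

\begin{proposition}\label{P:box}
The function $f$ is locally semiconcave. Let $V:=-\nabla f$. At each point $x$ of differentiability there is exactly one ray $\gamma_x$, and $\dot\gamma_x(0)=V(x)$. In particular, $V$ is future-directed and $g(V,V)=-1$. Moreover, for every compact interval $I\subset(-\infty,0)$ there is $C$ such that
\begin{equation}\label{E:box}
\int V\eta\dd\vol\le C\int\eta\dd\vol
\end{equation}
for every Lipschitz function $\eta\ge0$ with compact support in $f^{-1}(I)$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{Initial velocities of rays are locally bounded.} Suppose rays from $x_k\to x\in W$ have unbounded initial velocities. A ray can end only when $f$ reaches $0$ or when it becomes inextendible in $M$. Hence, after affine rescaling, short initial pieces subconverge to a nonconstant null geodesic segment from $x$ to some $y$. This segment lies in a small convex, causally convex neighborhood of $x$ in $W$. The lengths tend to zero, so $f(y)=f(x)$.

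Follow a ray from $y$ for a short time $\delta$, to a point $y'$. The broken curve from $x$ to $y'$ has a corner, so $\tau_g(x,y')>\delta$. Then \eqref{E:steep} gives $f(y')>f(x)+\delta=f(y')$, a contradiction.

\textbf{Step 2.} \emph{Semiconcavity.} Let $x$ range over a compact subset of $W$, and let $\gamma$ be a ray from $x$. By Step 1, there is a uniform $\delta>0$ for which $f(\gamma(\delta))-\tau_g(\cdot,\gamma(\delta))$ is smooth near $x$, with uniform $C^2$-bounds. By \eqref{E:steep}, this function touches $f$ from above at $x$. Thus $f$ is locally semiconcave. If $f$ is differentiable at $x$, comparing gradients gives $\dot\gamma(0)=V(x)$.

\textbf{Step 3.} \emph{The inequality.} For a point $x$ of differentiability, let $T(x)$ be the length of $\gamma_x$. It is the minimum of $|f(x)|$ and the existence time of the geodesic with velocity $V(x)$, so it is a Borel function. Put $\Phi_t(x):=\gamma_x(t|f(x)|)$ if $t|f(x)|<T(x)$. Lemma \ref{L:MC} and inner regularity give
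\begin{equation}\label{E:MC}
\vol[E]\ge(1-t)^N\,e^{-tD\sqrt{K^-N}}\,\vol[A]
\end{equation}
for all Borel sets $A$ and $E$ such that $\Phi_t$ is defined on $A$, $f\ge-D$ on $A$, and $\Phi_t(A)\subset E$.

Let $\eta\geq 0$ be smooth, and let $G\subset W$ be a compact neighborhood of its support on which $f\ge-D$. For small $t$, the map $\Phi_t$ is defined a.e.\ on $G$. With $C_1:=N+D\sqrt{K^-N}$, inequality \eqref{E:MC} yields
\[
\int_G\eta\circ\Phi_t\dd\vol\le(1+C_1t+o(t))\int\eta\dd\vol.
\]
Differentiating at $t=0$ gives $\int|f|\,V\eta\dd\vol\le C_1\int\eta\dd\vol$. By mollification, this extends to Lipschitz $\eta$. We apply it to $\eta/|f|$ and use $V|f|=-1$ to obtain \eqref{E:box}.
\end{proof}

\subsection{Focusing along escaping rays}
Let $\gamma\colon[0,T)\to M$ be an escaping ray. We identify its normal spaces by parallel transport and write $R_\gamma:=R(\cdot,\dot\gamma)\dot\gamma$.

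Let $\Sigma\subset W$ be either $\{\gamma(0)\}$ or a spacelike submanifold through $\gamma(0)$, orthogonal to $\gamma$, on which $f$ is constant. By \eqref{E:steep}, $\gamma$ is longest among nearby causal curves from $\Sigma$ to any of its points. Hence it has no focal point in $(0,T)$ \cite[Ch.~10]{ON}. The geodesics normal to $\Sigma$ thus define a symmetric solution $S$ of
\[
S'+S^2+R_\gamma=0\quad\text{on }(0,T).
\]

\begin{proposition}\label{P:riccati}
The trace of $S$ is bounded from below near $T$. If $\Ric(\dot\gamma,\dot\gamma)$ is bounded from below, then the following hold near $T$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $|S|^2$ and $\Ric(\dot\gamma,\dot\gamma)$ are integrable.
\item For every normal Jacobi field $Y$, both $Y$ and $Z:=Y'-SY$ converge as $s\to T$. The two limits vanish simultaneously only if $Y\equiv0$.
\end{enumerate}
\end{proposition}

\begin{proof}
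Fix $s\in(0,T)$. Near $\gamma(s)$, let $\psi$ be $f(\gamma(0))$ plus the length along the geodesics normal to $\Sigma$. This is a smooth solution of the eikonal equation. It touches $f$ from below at $\gamma(s)$ by \eqref{E:steep}, and $\Box\psi(\gamma(s))=-\tr S(s)$.

By Alexandrov's theorem and Proposition \ref{P:box}, at almost every point near $\gamma(s)$ the function $f$ is twice differentiable, $\Hess f(V,\cdot)=0$, and $\Box f\le C$. The constant $C$ does not depend on $s$, because $f\circ\gamma$ stays in a compact subset of $(-\infty,0)$. Jensen's lemma \cite[Lem.~A.3]{CIL} provides such points $x_k\to\gamma(s)$ with
\[
\mathrm df(x_k)\to\mathrm d\psi(\gamma(s)),\qquad\Hess f(x_k)\ge\Hess\,\psi(x_k)-o(1).
\]
We contract the last inequality with the positive semidefinite tensor $g^{-1}+V\otimes V$ and pass to the limit. This gives $\Box\psi(\gamma(s))\le C$, which is the first claim.

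Item (i) follows by integrating $(\tr S)'=-|S|^2-\Ric(\dot\gamma,\dot\gamma)$. Finally, $Y'=SY+Z$ and $Z'=-SZ$. This linear system has coefficients that are integrable near $T$, which proves (ii).
\end{proof}

\section{Weak null singularities}\label{S:3}

In this section we prove Theorem \ref{T:wns}. We write $D:=\partial_v+b^A\partial_A$, and $\nabla_h$ for the angular gradient. For the metric \eqref{E:metric},
\begin{equation}\label{E:inverse}
g^{-1}=-2\,\Omega^{-2}(\partial_u\otimes D+D\otimes\partial_u)+h^{-1},\qquad\sqrt{|g|}=\tfrac12\,\Omega^2a.
\end{equation}
Subscripts $u$ and $v$ on functions denote partial derivatives. The letters $c$ and $C$ denote positive constants that do not depend on $v$.

\subsection{Transversality}

\begin{lemma}\label{L:trans}
Assume conditions \textnormal{a.}\ and \textnormal{b.}\ of Definition \ref{D:wns}. Every future-directed unit speed timelike geodesic contained in the chart has bounded coordinate velocity, and $\dot u$ and $\dot v$ are bounded away from zero.
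\end{lemma}

\begin{proof}
Let $\xi:=g(\dot\gamma,\cdot)$ be the momentum, $\zeta$ its angular part, and $\pi:=-\xi_u$. By \eqref{E:inverse},
\[
\dot v=2\,\Omega^{-2}\pi,\qquad\Omega^2\,\dot u\,\dot v=1+|\zeta|_h^2.
\]
Thus $\pi$ is comparable to $\dot v$, and $1+|\zeta|^2$ is comparable to $\pi\dot u$. Hamilton's equations for $\xi_u$ and $\zeta$ involve only derivatives of the metric in $u$ and $\theta$. They give
\[
|\dot\pi|\le C\pi\,\big(k(u)\,\dot u+|\zeta|\big),\qquad|\dot\zeta|\le C\,\big(\pi\dot u+|\zeta|\,\dot v\big).
\]
Since $|\zeta|\le C(\dot u+\dot v)$, and $u$ and $v$ are monotone and bounded, the first inequality bounds $\log\pi$. The second then bounds $\zeta$ by Gronwall's lemma. The identities above and $\dot\theta=h^{-1}\zeta+b\dot v$ give the claim.
\end{proof}

From now on we argue by contradiction. Suppose an escaping geodesic leaves $M$ at a point of $\HH$, and let $q$ be its final point. Then there is an escaping ray $\gamma\colon[0,T)\to M$ which converges in the chart to some $z_*=(u_*,\theta_*,0)\in\HH$. Set
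\[
m:=\lim_{s\to T}f(\gamma(s))<0.
\]

\subsection{Localization}
The set $W$ need not contain a one-sided neighborhood of $z_*$. The next lemma makes up for this.

\begin{lemma}\label{L:local}
There are a convex open set $\mathcal D$ in the chart, an open set $P\subset\mathcal D\cap W$, and a number $m_0<m$ with the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\mathcal D$ contains all points of the chart close to $z_*$, and $P$ contains a final piece of $\gamma$.
\item The function $\tilde f$ which equals $f$ on $P$ and $0$ on $\mathcal D\setminus P$ is continuous on $\mathcal D$, and $\tilde f\ge m_0$.
\item A future-directed causal curve in $\mathcal D$ which ends in $P$ lies in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{L:trans}, the accumulation points of $\dot\gamma(s)$ as $s\to T$ form a compact set of timelike vectors for the limit metric at $z_*$. Choose an open convex cone $\mathcal C$ containing them, and a coordinate ball $\mathcal B$ around $z_*$, such that $\mathcal C$ is future timelike at every point of $\mathcal B\cap\{v<0\}$. For $s_0$ close to $T$, put $x_0:=\gamma(s_0)$ and
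\[
\mathcal D:=(x_0+\mathcal C)\cap\mathcal B\cap\{v<0\},\qquad P:=\{y\in\mathcal D:[x_0,y]\subset W\},
\]
where $[x_0,y]$ is the coordinate segment. Then $z_*\in x_0+\mathcal C$ and $\gamma((s_0,T))\subset\mathcal D$. The set $P$ is open, and $f\ge m_0:=f(x_0)$ on $P$ by \eqref{E:steep}.

Let $y_k\in P$ converge to $y\in\mathcal D\setminus P$. The sets $\iota([x_0,y_k])$ lie in the compact diamond $J(\iota x_0,q)$. Hence $[x_0,y]\subset U$ by Definition \ref{D:ext}.b. If $y$ belonged to $W$, so would the whole segment, contrary to $y\notin P$. Thus $\tau(\iota y,q)=0$, and $f(y_k)\to0$. This proves (ii).

We have $\gamma(s)\in P$ for $s$ slightly larger than $s_0$. Along $\gamma$, the continuous function $\tilde f$ equals either $0$ or $f$, and $f\le m$ there. So $\gamma$ stays in $P$, which proves (i).

For (iii), follow the curve backwards. By \eqref{E:steep}, $\tilde f$ does not increase as long as the curve is in $P$. By continuity, it never reaches $0$.
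\end{proof}

We write $f$ for $\tilde f$ in the rest of this section. By (iii) and \eqref{E:steep}, it is nondecreasing along causal curves in $\mathcal D$, and in particular in $u$.

\subsection{Construction of a barrier}
Fix $\rho>0$ so small that $\mathcal D$ contains
\[
\{|u-u_*|\le\rho,\ |\theta-\theta_*|\le\rho,\ -\rho\le v<0\}.
\]
For small $\delta>0$, let $y:=\gamma(T-\delta)$. Then $f(y)=m-\delta$. By Lemma \ref{L:trans}, $|y-z_*|\le C\delta$ and $v(y)\le-2c_0\delta$, where $C$ and $c_0>0$ do not depend on $\delta$.

Consider the segment from $y$ to a point $(u_*+\rho,\theta,v)$ with $|\theta-\theta_*|\le\delta$ and $-c_0\delta\le v<0$. Its increments satisfy $\Delta u\ge\rho$, $c_0\delta\le\Delta v\le C\delta$, and $|\Delta\theta|\le C\delta$. For small $\delta$, it is therefore timelike, of length at least $(c\rho\delta-C\delta^2)^{1/2}\geq2\delta$. Fix such a $\delta<\min\{\rho,|m|/2\}$ with $c_0\delta<\rho$, and set
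\[
Q':=[u_*-\rho,u_*+\rho]\times\{|\theta-\theta_*|\le\delta\},\qquad v_1:=-c_0\delta.
\]
Lemma \ref{L:local} and \eqref{E:steep} give
\begin{equation}\label{E:top}
f\ge m+\delta\quad\text{on }\{u=u_*+\rho\}\cap\big(Q'\times[v_1,0)\big).
\end{equation}

Choose a smooth function $\psi_0$ with $\psi_0'>0$ and
\[
\psi_0(u_*-\rho)<m_0,\qquad m<\psi_0(u_*),\qquad\psi_0(u_*+\rho)<m+\delta.
\]
With $\Lambda_1:=|m_0|/\delta^2$ and a constant $\Lambda_2>0$ to be chosen, define
\[
\psi:=\psi_0(u)-\Lambda_1|\theta-\theta_*|^2+\Lambda_2v,\qquad w:=\psi-f.
\]
By \eqref{E:top} and $f\ge m_0$, we have $w<0$ on $\partial Q'\times[v_1,0)$. We also have $w(\gamma(s))>0$ for $s$ close to $T$. Finally, $m_0\le f\le m/2$ on $\{w\ge0\}$, so this set is contained in $P$.

Almost everywhere on $P$, Proposition \ref{P:box} and \eqref{E:inverse} give $f_u>0$, $Df>0$, and
\begin{equation}\label{E:eik}
4\,f_u\,Df=\Omega^2\,(1+|\nabla_hf|^2),\qquad V=2\,\Omega^{-2}(Df\,\partial_u+f_u\,D)-\nabla_hf.
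\end{equation}
In particular, $1+|\nabla_hf|\le C\sqrt{f_u\,Df}$. Since $Vf=1$, we obtain
\[
\sqrt{|g|}\,Vw\ge a\,\psi_u\,Df+a\,f_u\,D\psi-C\sqrt{f_u\,Df},
\]
with $C$ independent of $\Lambda_2$. By Young's inequality, we can fix $\Lambda_2$ so large that
\begin{equation}\label{E:Vw}
\sqrt{|g|}\,Vw\ge\tfrac12\,a\,\psi_u\,Df\ge c\,Df.
\end{equation}

\subsection{The flux}
Let $\beta(t):=(e^{\lambda t}-1)^+$, and let $B$ be its primitive with $B(0)=0$. Since $\beta\le\beta'/\lambda$ and $a_u$ is bounded, we can fix $\lambda\ge1$ so large that
\begin{equation}\label{E:weight}
\omega:=a\,\psi_u\,\beta'(w)+a_u\,\beta(w)\ge0.
\end{equation}
The functions $\beta(w)$, $\beta'(w)$, and $\omega$ are bounded and vanish on $\{w<0\}$.

Below, integrals are taken over $Q'\times\{v\}$ with respect to $\mathrm du\,\mathrm d\theta$. For $v\in(v_1,0)$, define
\[
F(v):=\int a\,f_u\,\beta(w).
\]

\begin{proof}[Proof of Theorem \ref{T:wns}]
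\textbf{Step 1.} \emph{Elementary properties of $F$.} Since $f$ is monotone in $u$ and bounded,
\begin{equation}\label{E:BV}
\int_{\{w>0\}}f_u\le C.
\end{equation}
The function $B(w)$ vanishes near $\partial Q'$, and $\partial_uB(w)=\beta(w)(\psi_u-f_u)$. Hence $\int f_u\,\beta(w)=\int\psi_u\,\beta(w)$, so that
\begin{equation}\label{E:comp}
c\int\beta(w)\le F\le C\int\beta(w).
\end{equation}
In the same way,
\begin{equation}\label{E:parts}
F=\int a\,\psi_u\,\beta(w)+\int a_u\,B(w).
\end{equation}
The metric is smooth for $v<0$, so \eqref{E:parts} shows that $F$ is locally Lipschitz.

\textbf{Step 2.} \emph{Lower bound on $F'$.} Apply \eqref{E:box} to $\eta=\chi(v)\,\beta(w)$, where $\chi\ge0$ is a test function on $(v_1,0)$. By \eqref{E:eik}, $\sqrt{|g|}\,Vv=af_u$. Together with \eqref{E:Vw}, this yields, for almost every $v$,
\begin{equation}\label{E:lower}
F'\ge c\int_{\{w>0\}}Df-C\int\beta(w).
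\end{equation}
By \eqref{E:comp}, $F'\ge-CF$. Moreover, $F$ is positive at some value of $v$, because $w>0$ on a final piece of $\gamma$. Gronwall's lemma and \eqref{E:comp} now give
\begin{equation}\label{E:mass}
\int\beta(w)\ge c\quad\text{for all $v$ close to $0$}.
\end{equation}

\textbf{Step 3.} \emph{Upper bound on $F'$.} We differentiate \eqref{E:parts}. Using $\psi_{uv}=0$ and $\int a_{uv}B(w)=-\int a_v\,\beta(w)\,w_u$, we find
\[
F'=\int a_v\,f_u\,\beta(w)+\int\omega\,w_v.
\]
By \eqref{E:eik}, $f_v\ge Df-C\sqrt{f_u\,Df}\ge-Cf_u$. Thus $w_v\le\Lambda_2+Cf_u$. In view of \eqref{E:weight} and \eqref{E:BV}, for almost every $v$,
\begin{equation}\label{E:upper}
F'\le\int a_v\,f_u\,\beta(w)+C.
\end{equation}

\textbf{Step 4.} \emph{Conclusion.} Let $\Theta:=\sup a_v-a_v\ge0$. Combining \eqref{E:lower}, \eqref{E:upper}, and \eqref{E:BV} gives
\[
\int\Theta\,f_u\,\beta(w)+\int_{\{w>0\}}Df\le C.
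\]
By \eqref{E:eik}, $f_u\,Df\ge c$. The Cauchy--Schwarz inequality therefore implies
\begin{equation}\label{E:final}
\int\sqrt{\Theta\,\beta(w)}\le C.
\end{equation}
This holds for almost every $v\in(v_1,0)$, and by continuity for all of them.

Since $\beta(w)$ is bounded, \eqref{E:mass} provides $c'>0$ such that $\{\beta(w)\ge c'\}$ has measure at least $c'$ in every slice close to $\HH$. But $\Theta(\cdot,v_j)\to\infty$ in measure. This contradicts \eqref{E:final}.
\end{proof}

\section{Strong cosmic censorship in spherical symmetry}\label{S:4}

\subsection{The structure of the developments}
Let $(M,g)$ be the interior of a development as in Theorem \ref{T:scc}, with scalar field $\phi$ and charge $e$. We write
\[
g=-\Omega^2\,\mathrm du\,\mathrm dv+r^2g_{\mathbf S^2},\qquad1-\frac{2\varpi}r+\frac{e^2}{r^2}:=-\frac{4r_ur_v}{\Omega^2}.
\]
The field equations imply $\Ric\ge0$ in timelike directions, and
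\begin{gather}
r_{uv}=-\frac{\Omega^2}{2r^2}\Big(\varpi-\frac{e^2}r\Big),\qquad(r^2)_{uv}=-\frac{\Omega^2}2\Big(1-\frac{e^2}{r^2}\Big),\label{E:wave}\\
\partial_u\big(\Omega^{-2}r_u\big)=-r\,\Omega^{-2}\phi_u^2,\qquad\partial_v\big(\Omega^{-2}r_v\big)=-r\,\Omega^{-2}\phi_v^2.\label{E:ray}
\end{gather}
They also imply $\varpi_u\le0$ wherever $r_u<0\le r_v$.

We use the following known facts, which are due to Dafermos \cite{Da1,Da2}, Dafermos--Rodnianski \cite{DR}, Kommemi \cite{Ko}, and Luk--Oh \cite{LO1,LO2}. They are collected or proved in \cite{LO1}. We state them for one end; for the other, exchange $u$ and $v$. Only item d.\ uses genericity.

\begin{theorem}\label{T:LO}
The following hold.
\begin{enumerate}[label=\textnormal{\alph*.}]
\item The future boundary of the Penrose diagram consists of the two null infinities, where $r\to\infty$; the two timelike infinities $i^+$; the interiors of the two Cauchy horizons issuing from them; possibly their common future endpoint with $r>0$, called the bifurcation sphere; and a possibly empty set on which $r\to0$.
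\item Let $\{u=u_H\}$ be the event horizon. Near $i^+$, we have $r_u<0\le r_v$ on $\{u\le u_H\}$. Along the event horizon, $\varpi$ and $r$ converge to limits with $|e|<\varpi_H<r_H<\infty$, and $\int\Omega^2\,|r_u|^{-1}\dd v=\infty$.
\item Near each interior point of a Cauchy horizon, and near the bifurcation sphere, there are null coordinates in which the horizon is $\{v=0\}$, the functions $\Omega$ and $r$ extend continuously with positive values, and $\sup_v(|\Omega_u|+|r_u|)$ is integrable in $u$.
\item In these coordinates, $r_v\to-\infty$ as $v\to0$ along every outgoing null ray ending in the interior of the Cauchy horizon.
\end{enumerate}
\end{theorem}

The integrability in c.\ is the estimate from which the continuous extension is obtained in those works.

Suppose now that $(M,g)$ has a future $\TMCP$ extension, and take $q$ and $O$ from Lemma \ref{L:escape}. We exclude the boundary components one at a time.

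\subsection{Null infinity and vanishing radius}
Let $L$ denote the angular momentum of a ray.

\begin{lemma}\label{L:radius}
Along every escaping ray, $r$ has a finite limit. It is impossible that this limit is zero for the rays from almost every point of $O$.
\end{lemma}

\begin{proof}
After a rotation, a given ray lies in the equatorial hypersurface, with longitude $\varphi$ and $r^2\dot\varphi=L$. This hypersurface is totally geodesic, so its unit normal $n$ is parallel along the ray. The Killing fields of rotations about two equatorial axes restrict to the normal Jacobi fields
\[
Y_1=r\cos\varphi\;n,\qquad Y_2=r\sin\varphi\;n.
\]
Apply Proposition \ref{P:riccati} with $\Sigma$ a point. Then $r^2=|Y_1|^2+|Y_2|^2$ has a finite limit. Since $S$ is symmetric,
\[
L=g(Y_1,Y_2')-g(Y_2,Y_1')=g(Y_1,Z_2)-g(Y_2,Z_1).
\]
The fields $Z_i$ converge. Therefore $r\to0$ forces $L=0$.

Suppose that $r\to0$ along the rays from almost every point of $O$. Then the angular derivatives of $f$ vanish a.e.\ in $O$, so $f$ is locally constant on the symmetry spheres in $O$. Take one such ray, which is radial. Apply Proposition \ref{P:riccati} with $\Sigma$ a small piece of the sphere through its initial point. Rotations locally preserve the normal geodesics of $\Sigma$, so the Jacobi field $Y=r\,n$ satisfies $Z=Y'-SY=0$. By item (ii) of that proposition, $Y$ has a nonzero limit. This is a contradiction.
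\end{proof}

\subsection{Timelike infinity}

\begin{lemma}\label{L:iplus}
No escaping ray ends at $i^+$.
\end{lemma}

\begin{proof}
Such a ray lies in $\{u<u_H\}$ and has finite length. By Lemma \ref{L:radius}, $r$ is bounded along it. Near $i^+$, both $r$ and $\varpi$ are nonincreasing in $u$. So Theorem \ref{T:LO}.b shows that, on a final piece of the ray, $r$ is bounded away from zero and $\varpi r>e^2$. Hence $r_{uv}\le0$ there, by \eqref{E:wave}.

The geodesic equations read
\[
\Omega^2\,\dot u\,\dot v=1+\frac{L^2}{r^2},\qquad\frac{\mathrm d}{\mathrm ds}(\Omega^2\dot u)=(\Omega^2)_v\,\dot u\,\dot v-\frac{2L^2r_v}{r^3}.
\]
Set $y:=-r_u\dot u>0$, so that $r_v\dot v=\dot r+y\ge0$. Using \eqref{E:ray}, we compute
\[
\dot y=r\,\phi_u^2\,\dot u^2-r_{uv}\,\dot u\,\dot v-\frac{2L^2}{r(r^2+L^2)}\,y\,(\dot r+y)\ge-\frac2r\,y\,(\dot r+y).
\]
Equivalently, the derivative of $(r^2y)^{-1}$ is at most $2r^{-3}$. Thus $1/y$ is bounded along the ray, and
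\[
\int\frac{\Omega^2}{|r_u|}\,\dot v\dd s=\int\frac{1+L^2/r^2}y\dd s<\infty.
\]
By \eqref{E:ray}, $\Omega^2/|r_u|$ is nonincreasing in $u$. Its integral in $v$ along the event horizon is therefore finite as well. This contradicts Theorem \ref{T:LO}.b.
\end{proof}

\subsection{The bifurcation sphere}

\begin{lemma}\label{L:corner}
The points of $O$ whose ray ends at the bifurcation sphere form a null set.
\end{lemma}

\begin{proof}
Use the coordinates of Theorem \ref{T:LO}.c, with the bifurcation sphere at $u=v=0$. A ray ending there has a limit on $\mathbf S^2$, because its angular speed is at most $C(\dot u+\dot v)$. By Lemma \ref{L:trans}, $|u|+|v|\le C(T-s)$ on a final piece of it, with $C$ depending on the ray.

If the claim fails, there are $j\in\mathbf N$ and a Borel set $A$ of points of differentiability, of positive finite volume, such that for all $x\in A$,
\[
|f(x)|\le j,\qquad1/j\le T(x)\le(1-1/j)\,|f(x)|,
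\]
and $|u|+|v|\le j\,(T(x)-s)$ at $\gamma_x(s)$ whenever $T(x)-1/j<s<T(x)$.

Let $0<\varepsilon<1/j$. For each $x\in A$, the parameters $t$ with $T(x)-\varepsilon<t|f(x)|<T(x)$ form a subinterval of $(0,1-1/j)$ of length at least $\varepsilon/j$. By Fubini's theorem, some single $t$ satisfies this condition on a subset of $A$ of volume at least $\varepsilon\,\vol[A]/j$. The map $\Phi_t$ sends this subset into $\{|u|+|v|\le j\varepsilon\}$, which has volume at most $C\varepsilon^2$. Then \eqref{E:MC} gives $C\varepsilon^2\ge c\,\varepsilon$, with constants independent of $\varepsilon$. This fails for small $\varepsilon$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{T:scc}]
We first check that the Cauchy horizon is a weak null singularity near each of its interior points. Here $b=0$, and $a$ is $r^2$ times a smooth positive function of $\theta$. Conditions a.\ and b.\ of Definition \ref{D:wns} follow from Theorem \ref{T:LO}.c. By \eqref{E:wave}, $(r^2)_{uv}$ is bounded, so $a_u$ is bounded. By \eqref{E:ray}, $a_v$ is bounded from above. Finally, $a_v\to-\infty$ pointwise by Theorem \ref{T:LO}.d.

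Every ray from $O$ escapes, so it ends on one of the boundary components in Theorem \ref{T:LO}.a. It does not end at null infinity, by Lemma \ref{L:radius}. It does not end at timelike infinity, by Lemma \ref{L:iplus}. It does not end in the interior of a Cauchy horizon, by Theorem \ref{T:wns}. By Lemma \ref{L:corner}, it follows that $r\to0$ along the rays from almost every point of $O$. This contradicts Lemma \ref{L:radius}.
\end{proof}

\section{Variations of the main results}\label{S:5}

\subsection{Shear that is not square integrable}
In the chart \eqref{E:metric}, the null vector field $\ell:=\Omega^{-2}D$ is a constant multiple of $\nabla u$, hence geodesic. Let $\chi$ be the associated null second fundamental form of the surfaces of constant $u$ and $v$.

\begin{corollary}\label{C:shear}
Assume conditions \textnormal{a.}\ and \textnormal{b.}\ of Definition \ref{D:wns}, that $\partial_ua$ is bounded, and that $\Ric(\ell,\ell)\ge0$. Suppose that
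\[
\int^0\big[|\chi|^2+\Ric(\ell,\ell)\big]\dd v=\infty
\]
along almost every integral curve of $\ell$ ending on $\HH$. Then no escaping geodesic of a future $\TMCP$ extension leaves $M$ at a point of $\HH$.
\end{corollary}

\begin{proof}
We have $\Omega^2\tr\chi=\partial_v\log a+a^{-1}\partial_A(ab^A)$, and the last term is bounded. Raychaudhuri's equation reads $\ell(\tr\chi)=-|\chi|^2-\Ric(\ell,\ell)$. Hence, near any given point of $\HH$, the function $\partial_va$ is bounded from above and tends to $-\infty$ along almost every integral curve. Since $\partial_\theta b$ is bounded, the flow of $D$ between slices of constant $v$ has Jacobian bounded from above and below. So the divergence holds in measure, and Theorem \ref{T:wns} applies in a smaller chart.
\end{proof}

Thus a blow-up of the kind in Christodoulou's proposal, observed in one double null chart, rules out the passage of geodesics in every extension with a timelike lower Ricci bound.

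\subsection{A criterion along geodesics}

\begin{theorem}\label{T:focus}
Suppose that $\Ric$ is bounded from below on the unit timelike vectors of $M$, and that $(M,g)$ has a future $\TMCP$ extension. Then there is a future inextendible unit speed timelike geodesic $\gamma\colon[0,T)\to M$, with $T<\infty$, such that in a parallel frame
\[
\int_0^T|\Ric(\dot\gamma,\dot\gamma)|\dd s+\int_0^T\Big|\int_0^sR_\gamma\dd t\Big|^2\dd s<\infty,
\]
and every Jacobi field along $\gamma$ converges as $s\to T$.
\end{theorem}

\begin{proof}
Take an escaping ray from Lemma \ref{L:escape}, and apply Proposition \ref{P:riccati}. For $0<s_1<s<T$, the Riccati equation gives
\[
\int_{s_1}^sR_\gamma\dd t=S(s_1)-S(s)-\int_{s_1}^sS^2\dd t.
\]
The right-hand side is square integrable near $T$. The tangential part of a Jacobi field is affine in $s$, so it converges too.
\end{proof}

Past extensions are defined by reversing the time orientation.

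\begin{corollary}\label{C:spacelike}
The following hold.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The maximal Schwarzschild spacetime of positive mass has no future or past $\TMCP$ extension. Nonflat vacuum Kasner spacetimes have no past $\TMCP$ extension.
\item Let $\Ric=\mathrm d\phi\otimes\mathrm d\phi$, and suppose that $\phi$ is unbounded along every past incomplete timelike geodesic. Then $(M,g)$ has no past $\TMCP$ extension.
\end{enumerate}
\end{corollary}

\begin{proof}
Killing fields restrict to Jacobi fields. In Schwarzschild, the norm of the Killing field $\partial_t$ diverges along every incomplete timelike geodesic, since $r\to0$ there. In Kasner, the same is true of the translation belonging to a negative exponent. So (i) follows from Theorem \ref{T:focus}.

In case (ii), the geodesic of Theorem \ref{T:focus} would satisfy $\int_0^T|(\phi\circ\gamma)'|^2\dd s<\infty$. Then $\phi$ would be bounded along it.
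\end{proof}

\begin{remark}
Fournodavlos, Rodnianski, and Speck \cite{FRS} consider all sufficiently small perturbations, without symmetry, of the spatially flat FLRW solution of the Einstein--scalar field system on the three-torus. They prove that the past development is foliated by compact Cauchy hypersurfaces $\{t\}\times\mathbf T^3$, $t\in(0,1]$, on which $t\,\partial_t\phi$ stays uniformly close to a nonzero constant. Hence $|\phi|\to\infty$ uniformly as $t\to0$, and Corollary \ref{C:spacelike}(ii) applies to this open set of solutions.
\end{remark}

\end{document}
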